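# On the determinantal representations of an arbitrary plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear determinantal representations of a smooth plane curve form a single irreducible family (Dixon, Cook–Thomas, Vinnikov). For a nodal curve the families are known from the work of Beauville, Alexeev and Izosimov. We find the irreducible families, with their multiplicities, for every plane curve, reduced or not, and more generally for matrix polynomials with any prescribed characteristic polynomial. They are labelled by the scores of a tournament. The main step is a vanishing theorem: for any projective curve on a smooth surface, the theta divisor contains no component of the moduli space of semistable sheaves.

## 1. Notation and background on spectral curves

**1.1.** We work over $\mathbb C$. Fix integers $n,\ell\ge1$ and put $\delta(k)=\ell k(k-1)/2$. Let $X$ be the space of $n\times n$ matrices $A(x,y)$ whose entries are binary forms of degree $\ell$. Let $B$ be the affine space of polynomials
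$$f=z^n+b_1(x,y)z^{n-1}+\dots+b_n(x,y),$$
where $b_k$ is a form of degree $k\ell$. Let $X_f$ be the scheme-theoretic fibre over $f$ of the map $X\to B$, $A\mapsto\det(z-A)$. We have
$$\dim X-\dim B=(\ell+2)\,n(n-1)/2.\tag{a}$$

If $\ell=1$, every nonzero ternary form of degree $n$ belongs to $B$ after a linear change of variables. The scheme of its determinantal representations $f=\det(zA_0+xA_1+yA_2)$ is then $SL_n\times X_f$.

Write $f=\prod_{i\in I}f_i^{m_i}$, where the $f_i$ are distinct, irreducible, and monic of degree $d_i$ in $z$.

**1.2.** The problem is to find the irreducible components of $X_f$. If the curve $f=0$ is smooth, then $X_f/GL_n$ is the complement of the theta divisor in its Jacobian (see [D], [CT], [V], [B2]). If the curve is integral, $X_f$ is still irreducible by [AIK]. For nodal curves the answer follows from [B1, Lemma 2.1] and [A], and it is expressed through graphical zonotopes in [I].

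For non-reduced curves the dictionary between matrices and sheaves remains valid, see [KV], but to our knowledge only partial results on the components have appeared. For $\ell=1$ and $f=z^n$, Charbonnel and Moreau [CM] proved that $X_f$ is a complete intersection, non-reduced if $n>1$, and they bounded the number of components from below. Crooks and Röser [CR] studied the same question for the fibres of Mishchenko–Fomenko systems. Their recursive formula leaves the number of exotic components undetermined. For a double curve with smooth support, the components of the moduli space of sheaves are studied in [CK].

**1.3.** Let $\pi:S\to\mathbb P^1$ be the total space of $\mathcal O(\ell)$, and write $\mathcal O(k)$ also for $\pi^*\mathcal O(k)$. The equation $f=0$ defines a curve $C=\sum m_iC_i$ in $S$, finite and flat over $\mathbb P^1$. A *subcurve* is a divisor $D=\sum a_iC_i$ with $0\le a_i\le m_i$. Put
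$$f_D=\prod f_i^{a_i},\qquad |D|=\sum a_id_i,\qquad L_D=\mathcal O_D(\ell|D|-\ell-1),\qquad L=L_C.$$
The powers of $z$ give $\pi_*L_D\simeq\bigoplus_{k=0}^{|D|-1}\mathcal O(k\ell-1)$. Thus
$$\chi(L_D)=\delta(|D|).\tag{a}$$

The coefficient of $z^{n-1}$ is a map $\pi_*L\to\mathcal O(-1)$. The induced pairing of $\pi_*\mathcal O_C$ with $\pi_*L$ is perfect, because its matrix is triangular with respect to the antidiagonal, with antidiagonal entries $1$. Hence, for any coherent $\mathcal O_C$-module $F$ and any $m$,
$$\operatorname{Hom}_C(F,L(m))=\operatorname{Hom}_{\mathbb P^1}(\pi_*F,\mathcal O(m-1)).\tag{b}$$
The same holds on $C\times T$ for any scheme $T$.

By a *sheaf* on a curve we mean a coherent module with no nonzero submodule of finite support. For $A\in X_f$, let $F_A$ be the sheaf on $C$ such that $\pi_*F_A=\mathcal O(-1)^n$, with $z$ acting by $A$. It has no cohomology. It is invertible along the fibre over $(x:y)$ if and only if the matrix $A(x,y)$ is regular, i.e. has a cyclic vector.

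Conversely, a vector bundle on $\mathbb P^1$ with no cohomology is a sum of copies of $\mathcal O(-1)$. So a generically invertible sheaf on $C$ with no cohomology is isomorphic to $F_A$ for some $A\in X_f$.

**1.4.** We need two classical facts, see [F] and [Br].

**Proposition.** *(a) The Hilbert scheme $\operatorname{Hilb}^k(S)$ is smooth of dimension $2k$.*

*(b) The subschemes of length $k\ge1$ supported at a given point of $S$ form an irreducible variety of dimension $k-1$.* ∎

**1.5.** A *type* is a family of integers $p=(p_{ij})$, with $i\in I$ and $1\le j\le m_i$, such that $p_{i1}\ge\dots\ge p_{im_i}\ge0$. Put $r_{ij}=p_{ij}-p_{i,j+1}$, where $p_{i,m_i+1}=0$. For $D=\sum a_iC_i$ put
$$p(D)=\sum_{i\in I}\ \sum_{j>m_i-a_i}p_{ij}.$$
Let $\Omega(f)$ be the set of types such that
$$p(C)=\delta(n)\quad\text{and}\quad p(D)\ge\delta(|D|)\ \text{ for every subcurve }D.\tag{a}$$

This set has a simple meaning. Take one player for each pair $(i,j)$, and let two distinct players $(i,j)$, $(i',j')$ play $\ell d_id_{i'}$ games without draws. By the theorem of Landau and Hakimi [La], [Ha], condition (a) says that the numbers $p_{ij}-\delta(d_i)$ are the scores of some outcome. Thus $\Omega(f)$ is the set of score vectors modulo the group $\prod_i\mathfrak S_{m_i}$. In particular it is not empty.

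## 2. Construction of the components $X_p$

**2.1.** Our main result is the following.

**Theorem.** *Let $f\in B$ be arbitrary.*

*(a) The scheme $X_f$ is a complete intersection of dimension $(\ell+2)n(n-1)/2$.*

*(b) Its irreducible components are in bijection with $\Omega(f)$. The component $X_p$ is characterized as follows: for general $A\in X_p$ and every subcurve $D$, the kernel of $f_D(A):\mathcal O^n\to\mathcal O(\ell|D|)^n$ has rank $|D|$ and degree $\delta(|D|)-p(D)$.*

*(c) The multiplicity of $X_f$ along $X_p$ is $\prod_{i,j}\binom{m_i}{j}^{r_{ij}}$.*

For instance, let $\ell=1$. The square of an irreducible form of degree $d$ has $1+\lfloor d^2/2\rfloor$ families of determinantal representations. The union of an irreducible conic and a double line has $8$, and the union of two double lines has $13$.

In this section we reduce the theorem to a vanishing statement, which is proved in Section 3.

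**2.2.** Let $X'\subset X$ be the closed cone of those $A$ such that $A(x,y)$ is never regular. The following estimate is of the same kind as those in [CM] and [CL].

**Lemma.** *We have $\dim(X'\cap X_f)<(\ell+2)n(n-1)/2$. Hence no component of $X_f$ lies in $X'$.*

*Proof.* The second claim follows from the first one and (1.1.a). The local dimension of the fibres of $X'\to B$ is upper semicontinuous and invariant under scaling. So it is maximal at $0$, and we may assume that $f=z^n$.

Let $A\in X'\cap X_f$. The kernels $K_j$ of the powers $A^j$ are subbundles of $\mathcal O^n$. They give a map from $\mathbb P^1$ to a partial flag variety $P$ of dimension $N<n(n-1)/2$. The pair $(K_\bullet,A)$ is a section of the fibration over $\mathbb P^1$ whose total space is that of $T^*P\boxtimes\mathcal O(\ell)$. The normal bundle $\mathcal T$ of this section is an extension of the pull-back of $TP$ by the pull-back of $T^*P$ twisted by $\mathcal O(\ell)$. So $\mathcal T$ has rank $2N$ and degree $\ell N$.

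At a general point of $\mathbb P^1$, the centralizer of $A$ has dimension
$$\sum_j\operatorname{rk}(K_j/K_{j-1})^2=n^2-2N.$$
Hence at that point the $GL_n$-orbit of $(K_\bullet,A)$ is open in $T^*P$. Thus $\mathcal T$ is generically generated by its global sections. It follows that $H^1(\mathcal T)=0$ and $h^0(\mathcal T)=(\ell+2)N$.

The space of sections therefore has dimension $(\ell+2)N$ at $(K_\bullet,A)$. So $X'\cap X_f$ is covered by the images of countably many varieties of dimension less than $(\ell+2)n(n-1)/2$. ∎

**2.3.** Let $Y_f\subset X_f\times(\mathbb C^n)^*$ be the open subscheme of pairs $(A,v)$ such that $v,vA,\dots,vA^{n-1}$ are linearly independent over $\mathbb C(x,y)$. It is dense by Lemma 2.2. Let $U\subset\operatorname{Hilb}^{\delta(n)}(C)$ be the open subscheme of those $Z$ such that
$$H^0(C,I_ZL)=0,$$
where $I_Z\subset\mathcal O_C$ is the ideal of $Z$. By (1.3.a), $H^1(C,I_ZL)$ then vanishes too. The next lemma is a form of the separation of variables, compare [Hu].

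**Lemma.** *There is a principal $GL_n$-bundle $Y_f\to U$, $(A,v)\mapsto Z$, such that $F_A\simeq I_ZL$.*

*Proof.* By (1.3.b), a covector $v$ is the same as a map $\iota:F_A\to L$. The kernel of $\iota$ is the largest $\mathcal O_C$-submodule killed by $v$. So $\iota$ is injective if and only if $(A,v)\in Y_f$. In this case its image is $I_ZL$ for some $Z\in U$. For a $T$-point of $Y_f$, the map $\iota$ is injective on each fibre, so its cokernel is flat over $T$. This defines the morphism.

Conversely, let $Z$ be a $T$-point of $U$, and put $F=I_ZL$. Then $\pi_*F\simeq\mathcal O(-1)\boxtimes V$, where $V$ is a vector bundle of rank $n$ on $T$. A trivialization of $V$ turns the action of $z$ into a matrix $A$, and the inclusion $F\subset L$ into a covector $v$. We have $\det(z-A)=f$, because $\pi_*F\to\pi_*L$ is an isomorphism outside a relative Cartier divisor of $\mathbb P^1\times T$. The two constructions are inverse to each other, so $Y_f$ is the frame bundle of $V$. ∎

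The maps $Y_f\to X_f$ and $Y_f\to U$ are smooth, their images are dense, and their nonempty fibres are irreducible. Hence they match the components of $X_f$ with those of $U$, and they preserve multiplicities.

**2.4.** A *$j$-jet along $C_i$* is a subscheme of length $j$ which is supported at one point of $C_i$, smooth on $C_{\rm red}$, and is contained in a smooth germ of curve transversal to $C_i$. It lies in $C$ if and only if $j\le m_i$.

For a type $p$, let $H_p$ be the set of disjoint unions of $r_{ij}$ $j$-jets along $C_i$, for all $i,j$. These schemes have length $p(C)$. The components of the Hilbert scheme of a non-reduced plane curve were found by Luan [Lu]. We prove the statement that we need.

**Lemma.** *The sets $H_p$ with $p(C)=k$ are open in $\operatorname{Hilb}^k(C)$, irreducible of dimension $k$, and their union is dense. The multiplicity of $\operatorname{Hilb}^k(C)$ along $H_p$ is $\prod_{i,j}\binom{m_i}{j}^{r_{ij}}$.*

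*Proof.* The germ of the Hilbert scheme at a disjoint union is the product of the germs at the pieces. Consider one $j$-jet, and choose local coordinates $s,t$ such that $C=\{t^m=0\}$. Near this jet, $\operatorname{Hilb}^j(S)$ has the chart formed by the ideals
$$(s-\phi(t),\ g(t)),\qquad \deg\phi<j,\quad g\text{ monic of degree }j.$$
In this chart $\operatorname{Hilb}^j(C)$ is defined by the condition that $g$ divides $t^m$. So it is the product of $\mathbb A^j$ with the scheme of factorizations $t^m=g(t)h(t)$. The latter is the spectrum of the cohomology ring of the Grassmannian of $j$-planes in $\mathbb C^m$. It is a point of length $\binom mj$.

This gives the openness, the dimension and the multiplicity. The $j$-jets along $C_i$ form an affine bundle over an open subset of $C_i$. So $H_p$ is irreducible.

Now let $V$ be any component of $\operatorname{Hilb}^k(C)$. This scheme is the zero locus of a section of a bundle of rank $k$ on $\operatorname{Hilb}^k(S)$. Thus $\dim V\ge k$ by (1.4.a).

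Assume that a general member of $V$ is supported at $q$ points. Its cycle moves in dimension at most $q$. By (1.4.b), the subschemes of $S$ with a given such cycle form an irreducible variety of dimension $k-q$. Hence the cycle moves in dimension exactly $q$, so a general one avoids the singular points of $C_{\rm red}$. Moreover $V$ contains all subschemes of $S$ with this cycle. Among them is a union of jets. So $V$ meets some $H_p$, and it is the closure of $H_p$. ∎

**2.5.** For a sheaf $F$ on $C$ and a subcurve $D$, let $F_D\subset F$ be the subsheaf killed by $f_D$.

Let $M$ be a line bundle on $C$, let $Z\in H_p$, and put $F=I_ZM$ and $E=C-D$. We have $M_D=f_EM\simeq M(-E)|_D$. The sheaf $F_D$ is the kernel of the map $M_D\to M|_Z$. The image of this map has length
$$\sum_{i,j}r_{ij}\max(0,\,j-m_i+a_i)=p(D).$$
Therefore
$$\chi(F_D)=\chi(M(-E)|_D)-p(D).\tag{a}$$
If $M=L$, then $M(-E)|_D=L_D$, and (1.3.a) gives
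$$\chi(F_D)=\delta(|D|)-p(D).\tag{b}$$
These numbers determine $p$. If $F=F_A$, then $\pi_*F_D$ is the kernel of $f_D(A)$ twisted by $\mathcal O(-1)$. So $\chi(F_D)$ is the degree of this kernel.

By 2.3 and 2.4, the components of $X_f$ correspond to the types $p$ such that $H_p$ meets $U$. They have dimension $\delta(n)+n^2-n$, which is the number (1.1.a), and they have the announced multiplicities. If $Z\in H_p\cap U$, then $\chi(F_D)\le h^0(F)=0$ for all $D$. So $p\in\Omega(f)$ by (b).

Thus Theorem 2.1 is reduced to the converse:
$$p\in\Omega(f)\ \Longrightarrow\ H_p\cap U\neq\emptyset.\tag{c}$$

## 3. Proof of the vanishing $H^0(C,F)=0$

**3.1.** In 3.1–3.3, $C$ is any projective scheme of pure dimension one such that

(a) the maximal ideal of the local ring at each generic point of $C$ is principal.

This holds for all reduced curves and for all curves on a smooth surface.

Let $F$ be a sheaf on $C$, and put $\mathcal A=\mathcal End(F)$. A subsheaf $G\subset F$ is *characteristic* if it is stable under $\mathcal A$ and if $F/G$ has no nonzero submodule of finite support. Such a subsheaf is determined by its generic stalks.

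By (a), each generic stalk of $F$ is a finite direct sum of cyclic modules, and each summand has finitely many submodules. The stalk of $G$ is stable under the projections to the summands. Hence $F$ has finitely many characteristic subsheaves. Put
$$b(F)=\max\{\chi(G)\ :\ G\subset F\text{ characteristic}\}.$$
Clearly $h^0(F)\ge b(F)\ge0$.

**Theorem.** *Every open neighbourhood $\mathcal U$ of $F$ in the stack of sheaves on $C$ contains a sheaf $F'$ which is locally isomorphic to $F$ in the classical topology and satisfies $h^0(F')=b(F)$.*

For line bundles on nodal curves, compare [B1, Lemma 2.1]. The formula is analogous to Schofield's formula for general representations of quivers [S].

**3.2.** We first construct deformations of $F$. Cover $C$ by two affine open sets $V_1,V_2$. Choose classical open sets $U_1,U_2$ which still cover $C$, with $U_i$ relatively compact in $V_i$.

Every class in $H^1(C,\mathcal A)$ is represented by an element $\xi\in\mathcal A(V_1\cap V_2)$. For $\tau$ in a small disc, $1+\tau\xi$ is invertible on $U_1\cap U_2$. Glue $F|_{U_1}$ and $F|_{U_2}$ by this automorphism. We get a flat analytic family of sheaves $F_\tau$ with $F_0=F$. Each $F_\tau$ is algebraic by GAGA, and is locally isomorphic to $F$. We call it a *twist* of $F$.

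A characteristic subsheaf $G\subset F$ is preserved by $1+\tau\xi$. So it gives a flat family of characteristic subsheaves $G_\tau\subset F_\tau$, and $\chi(G_\tau)=\chi(G)$.

Conversely, a characteristic subsheaf of $F_\tau$ restricts to $\mathcal A$-stable subsheaves of $F|_{U_1}$ and $F|_{U_2}$. Being stable under $1+\tau\xi$ and its inverse, they agree on $U_1\cap U_2$. Hence $G\mapsto G_\tau$ is a bijection, and
$$b(F_\tau)=b(F).\tag{a}$$

Near $\tau=0$ the family is induced by a holomorphic map to a Quot scheme. Therefore, if $F\in\mathcal U$, then $F_\tau\in\mathcal U$ for small $\tau$.

**3.3.** We prove Theorem 3.1. For any sheaf $F'$, let $G(F')$ be the smallest characteristic subsheaf containing all global sections. It is the saturation of the image of the map
$$\mathcal End(F')\otimes H^0(F')\to F'.$$
The *size* of a sheaf is the sum of the lengths of its generic stalks.

Consider the sheaves $F'\in\mathcal U$ obtained from $F$ by finitely many twists. Keep those for which $h^0(F')$ is minimal, and among them choose one for which $G(F')$ has maximal size. By (3.2.a) we may assume that it is $F$ itself. Put $G=G(F)$ and $h=h^0(F)=h^0(G)$. It is enough to show that $H^1(G)=0$, for then $h=\chi(G)\le b(F)$.

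Fix $\xi$ as in 3.2. By semicontinuity and minimality, $h^0(F_\tau)=h$ for small $\tau$. We claim that
$$G(F_\tau)=G_\tau\quad\text{for small }\tau.\tag{a}$$
Otherwise, since $F$ has finitely many characteristic subsheaves, there is one, $G'\ne G$, such that $G(F_\tau)=G'_\tau$ along a sequence $\tau\to0$. Semicontinuity gives $h^0(G')\ge h$. So $G'$ contains all sections of $F$, and $G'\supset G$. By our choice of $F$, the size of $G'$ is at most that of $G$. Hence $G'=G$, a contradiction.

By (a), the number $h^0(G_\tau)$ is constant. By Grauert's theorem, every $u\in H^0(G)$ extends to a holomorphic family of sections of $G_\tau$. In other words, there are sections $u_i(\tau)$ of $G$ on $U_i$ such that
$$u_i(0)=u,\qquad u_1(\tau)=(1+\tau\xi)\,u_2(\tau).$$
Differentiating at $0$ gives $\xi u=u_1'(0)-u_2'(0)$. So $\xi u$ is a coboundary. Since $\xi$ is arbitrary, the product
$$H^1(\mathcal A)\otimes H^0(G)\to H^1(G)\tag{b}$$
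is zero.

On the other hand, (b) is the map induced on $H^1$ by $\mathcal A\otimes H^0(G)\to G$. The cokernel of this map has finite support, by the definition of $G$. Since $C$ has dimension one, (b) is surjective. Thus $H^1(G)=0$. ∎

**3.4.** We return to the spectral curve of 1.3 and prove (2.5.c). Let $p\in\Omega(f)$ and $Z\in H_p$, and put $F=I_ZL$.

**Lemma.** *There is an open neighbourhood $\mathcal U$ of $F$ such that every $F'\in\mathcal U$ is generically invertible and satisfies $\chi(F'_D)=\delta(|D|)-p(D)$ for all subcurves $D$.*

*Proof.* Choose $m\ge0$ such that $H^1((\pi_*F)^\vee(m-1))=0$. Let $W\subset C$ be the inverse image of $m$ general points of $\mathbb P^1$. It is a union of jets, disjoint from $Z$. So $Z\cup W$ belongs to $H_{p'}$ for some type $p'$, and
$$F\simeq I_{Z\cup W}\,L(m).$$

Consider any flat family of sheaves through $F$. By (1.3.b) and the choice of $m$, the inclusion $F\to L(m)$ extends to a neighbourhood in the base of the family. After shrinking this neighbourhood, the extension is injective on each fibre. Its cokernel then defines a morphism to the Hilbert scheme of $C$. Since $H_{p'}$ is open, all nearby members are of the form $I_{Z'}L(m)$ with $Z'\in H_{p'}$.

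By (2.5.a), these sheaves have the same numbers $\chi(F'_D)$ as $F$. For $F$ they are given by (2.5.b). ∎

The sheaf $F$ is generically invertible, so its characteristic subsheaves are the $F_D$. By (1.5.a) and (2.5.b) we have $\chi(F)=0$ and $b(F)=0$. Theorem 3.1 gives a sheaf $F'\in\mathcal U$ with no cohomology.

By 1.3, the open set $\{A\in X_f:F_A\in\mathcal U\}$ is therefore not empty. By 2.3 and 2.4 it contains a matrix $A$ such that $F_A\simeq I_{Z'}L$, with $Z'\in H_q\cap U$ for some type $q$. The lemma and (2.5.b) give $q(D)=p(D)$ for all $D$. Hence $q=p$. This proves (2.5.c) and Theorem 2.1. ∎

## 4. Consequences

**4.1.** Let $C$ satisfy (3.1.a), and fix any polarization. If $F$ is semistable, then every subsheaf $G$ satisfies $\chi(G)\le\max(0,\chi(F))$. So $b(F)=\max(0,\chi(F))$, and Theorem 3.1 gives the following.

**Corollary.** *The general member of each irreducible component of the stack of semistable sheaves on $C$ has $H^0=0$ or $H^1=0$.*

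A twist does not change the Fitting support. So the same conclusion holds on each component of each fibre of the support map, for semistable one-dimensional sheaves with proper support on any smooth quasi-projective surface. In particular, in Euler characteristic zero, the theta divisor contains no component of a fibre of the Hitchin system for $GL_n$, or of a Beauville–Mukai system.

**4.2.** Hypothesis (3.1.a) cannot be dropped. Let $C_0$ be a smooth curve of genus two. Raynaud [R] constructed a semistable bundle $N$ of rank four and degree zero on $C_0$ such that $H^0(N\otimes M)\ne0$ for all line bundles $M$ of degree one.

Put $C=\operatorname{Spec}(\mathcal O_{C_0}\oplus N)$, with $N^2=0$. Let $F$ be a line bundle on $C$ whose restriction $M$ to $C_0$ has degree one. It is an extension of $M$ by $N\otimes M$. So it is semistable with $\chi(F)=0$, and it has a nonzero section. These line bundles form a nonempty open subset of the stack.

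**4.3.** For $\ell=1$ and $f=z^n$, the next statement is the known parity condition for pencils of nilpotent matrices of constant rank $n-1$, see [CRT].

**Corollary.** *There is $A\in X_f$ such that $A(x,y)$ is regular for all $(x,y)\ne0$ if and only if the greatest common divisor of the $m_i$ divides $\delta(n)$.*

*In particular, a ternary form has a linear determinantal representation of corank at most one at every point of $\mathbb P^2$ if and only if it is not an even power of a form of odd degree.*

*Proof.* Let $g$ be the greatest common divisor. If $F_A$ is invertible, then
$$\delta(n)=\chi(L)-\chi(F_A)=\sum_im_i\deg\,(L\otimes F_A^{-1})|_{C_i}.$$
So $g$ divides $\delta(n)$.

Conversely, assume that $g$ divides $\delta(n)$. Choose integers $p_i$ with $\sum m_ip_i=\delta(n)$ and with $\sum m_ip_i^2/d_i$ minimal. Put $\sigma_i=p_i/d_i$. For $i\neq k$, replacing $(p_i,p_k)$ by $(p_i-m_k,\,p_k+m_i)$ preserves the first sum and does not decrease the second. Hence
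$$\sigma_i-\sigma_k\le\tfrac12\,(m_k/d_i+m_i/d_k)\le n/2.$$
Let $D=\sum a_iC_i$ and $c=|D|$. Then
$$n\sum_ia_ip_i-c\,\delta(n)=\sum_{i,k}a_id_i\,(m_k-a_k)d_k\,(\sigma_i-\sigma_k)\ \ge\ -\,c(n-c)\,n/2.$$
Therefore
$$\sum_i a_ip_i\ \ge\ \frac{\ell c(n-1)}2-\frac{c(n-c)}2\ \ge\ \delta(c).$$
So the family $p_{ij}=p_i$ belongs to $\Omega(f)$. Every $Z\in H_p$ is a union of $m_i$-jets along the curves $C_i$, hence a Cartier divisor of $C$. By (2.5.c), some invertible sheaf $I_ZL$ is of the form $F_A$.

Finally let $\ell=1$. Since $g$ divides $n$, it fails to divide $n(n-1)/2$ exactly when $g$ is even and $n/g$ is odd. This means that $f$ is an even power of a form of odd degree. ∎

**4.4.** Let $\ell=1$, and let $a\in\mathfrak{gl}_n$ be regular, not necessarily semisimple. The fibres of the Mishchenko–Fomenko system with shift $a$ are the schemes
$$X_{f,a}=\{b\in\mathfrak{gl}_n:\det(z-xa-yb)=f\},$$
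where $f\in B$ satisfies $f(1,0,z)=\det(z-a)$.

**Corollary.** *The components of $X_{f,a}$ are in bijection with $\Omega(f)$, and their multiplicities are those of Theorem 2.1(c).*

*Proof.* The regular matrices with the same characteristic polynomial as $a$ form a smooth scheme, which is the conjugacy class of $a$. Let $G_a$ be the centralizer of $a$ in $GL_n$. Then the open subscheme of $X_f$ where $A(1,0)$ is regular is $GL_n\times^{G_a}X_{f,a}$.

This open subscheme is dense, because a general $Z\in H_p$ avoids the fibre of $\pi$ over $(1:0)$. Since $G_a$ is connected, the claim follows from Theorem 2.1. ∎
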